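\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\emptyset}{\varnothing}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Ex}{\mathbb{E}}

\title[Epsilon-nets and random lines]{Lower bounds for epsilon-nets \\ by deleting random lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a simpler proof of the theorem of Hoshen and Samotij on $\eps$-nets in almost-regular linear hypergraphs, which implies that $\eps$-nets for lines in the plane may need $\Omega\bigl(1/\eps \cdot \log(1/\eps)\bigr)$ points.
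  The proof deletes the vertices of randomly chosen edges and estimates a single expectation from both sides.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $\cH$ be a hypergraph on a finite set $V$ and let $\eps > 0$.
A subset of $V$ is an \emph{$\eps$-net} for $\cH$ if it meets all edges with at least $\eps|V|$ vertices.
Haussler and Welzl~\cite{HauWel1987} proved that hypergraphs of bounded VC-dimension have $\eps$-nets of size $O\bigl(1/\eps \cdot \log(1/\eps)\bigr)$.
The logarithmic factor is needed for abstract hypergraphs~\cite{KomPacWoe1992,PacWoe1990} and, as Pach and Tardos~\cite{PacTar2013} discovered much later, for some geometric ones as well.

One of the most basic geometric examples is the hypergraph $\cL(P)$ on a finite set $P \subseteq \mathbb{R}^2$ whose edges are the intersections of $P$ with straight lines.
Answering a question of Matou\v{s}ek, Seidel, and Welzl~\cite{MatSeiWel1990}, Alon~\cite{Alo2012} showed that $\cL(P)$ need not have an $\eps$-net of size $O(1/\eps)$.
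With the help of hypergraph containers, Balogh and Solymosi~\cite{BalSol2018} obtained the lower bound $1/\eps \cdot (\log(1/\eps))^{1/3-o(1)}$, and Balogh and Samotij~\cite{BalSam2020} raised the exponent to $1/2-o(1)$.
The remaining gap was recently closed by Hoshen and Samotij~\cite{HosSam2026}.

\begin{theorem}[\cite{HosSam2026}]
  \label{thm:lines}
  For some absolute constant $c > 0$, there are arbitrarily small $\eps > 0$ for which one can find a nonempty finite set $P \subseteq \mathbb{R}^2$ such that $\cL(P)$ has no $\eps$-net with fewer than $c/\eps \cdot \log(1/\eps)$ points.
\end{theorem}

They derived this from a general result on \emph{linear} hypergraphs, those in which distinct edges share at most one vertex.
We follow their notation.
The number of edges, the maximum degree, and the average degree of $\cH$ are denoted by $|\cH|$, $\Delta(\cH)$, and $d(\cH)$, and $\cH$ is \emph{$K$-almost-regular} if $\Delta(\cH) \le K \cdot d(\cH)$.
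For $R \subseteq V$, the hypergraph $\cH(R)$ has vertex set $R$ and edges $A \cap R$ with $A \in \cH$; in particular, its $\eps$-nets are subsets of $R$.
The random set $V_p$ contains each vertex with probability $p$, independently of the others.
All logarithms are natural.
The main theorem of~\cite{HosSam2026} reads as follows.

\begin{theorem}[\cite{HosSam2026}]
  \label{thm:HS}
  For a suitable absolute constant $C$ and each $K \ge 1$, there is an $\alpha = \alpha(K) > 0$ for which the following holds.
  If $\cH$ is a nonempty, $r$-uniform, $K$-almost-regular, linear hypergraph on a set $V$ of $N$ vertices, $\eps \coloneqq r/(4N)$, and $p \in (0,2/3]$ is such that
  \[
    (1-p)^r \cdot \Delta(\cH) \ge C \log N
    \qquad \text{and} \qquad
    pN \ge CK,
  \]
  then, with positive probability, $\cH(V_p)$ has no $\eps$-net with fewer than $\alpha p N$ vertices.
\end{theorem}

The purpose of this note is to give a simpler proof of Theorem~\ref{thm:HS}.
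Our argument needs neither the factor $C \log N$ nor the lower bound on $pN$, and it allows $p = 1$.

\begin{theorem}
  \label{thm:main}
  Given $K \ge 1$, put $L \coloneqq 512K$ and $\alpha \coloneqq 1/(L \log L)$.
  If $\cH$ is a nonempty, $r$-uniform, $K$-almost-regular, linear hypergraph on a set $V$ of $N$ vertices, $\eps \coloneqq r/(4N)$, and $p \in (0,1]$ is such that
  \[
    \Delta(\cH) \ge e^{pr},
  \]
  then there is a nonempty $R \subseteq V$ for which $\cH(R)$ has no $\eps$-net with fewer than $\alpha p N$ vertices.
\end{theorem}

This implies Theorem~\ref{thm:HS} with $C = 2$.
Indeed, the assumptions of that theorem give $N \ge 3$ and hence $e^{-pr} \Delta(\cH) \ge (1-p)^r \Delta(\cH) \ge 1$, and $V_p$ equals the set $R$ from Theorem~\ref{thm:main} with positive probability, because $0 < p < 1$.\footnote{The proof in~\cite{HosSam2026} gives more than the theorem asserts: it bounds the probability in question from below by an absolute constant. We do not recover this extra information, which plays no role in Theorem~\ref{thm:lines}.}

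As in~\cite{HosSam2026}, we start from the observation that a net for $\cH(R)$ misses every edge that $R$ misses, and we end with a sum over all small candidate nets.
In between, Hoshen and Samotij analyse the edges that $V_p$ happens to miss.
They use the Chernoff bound, a second-moment computation, and the Paley--Zygmund inequality to show that these edges form an almost-regular hypergraph with probability bounded away from zero.
They then rule out each candidate that misses such a hypergraph by applying Bernstein's inequality to a degree-weighted sum.

We avoid this analysis by choosing the missed edges in advance: we draw $m \approx N/(16Kr)$ independent random edges and delete all their vertices.
A typical edge keeps much of its share of the remaining set, so a net must meet all but an $e^{-\Omega(pr)}$-proportion of the edges.
Yet it misses all $m$ edges that were drawn.
A given set does both with probability only $e^{-\Omega(prm)} = e^{-\Omega(pN/K)}$, and there are too few small sets to make up for this.
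The last step is the `Occam's razor' argument of Blumer, Ehrenfeucht, Haussler, and Warmuth~\cite{BluEhrHauWar1987} from learning theory.
For Theorem~\ref{thm:lines} we take $p = 1$, so the construction is just a grid with some random lines removed.

\subsection*{Organisation}

Section~\ref{sec:estimates} lists the elementary inequalities that we use.
We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof} and apply it to lines in Section~\ref{sec:lines}.

\section{Elementary estimates}
\label{sec:estimates}

Our only probabilistic tools are the inequalities of Markov and Jensen.
We also use the bounds $t \le e^t - 1 \le te^t$, valid for all real $t$, and $2^t \le 1+t$, valid for $t \in [0,1]$.
Finally, if $|V| = N$, $p, s \ge 0$, and $L \ge 1$, then the binomial theorem gives
\begin{equation}
  \label{eq:small-sets}
  \sum_{T \subseteq V,\ |T| \le s} p^{|T|} \le L^s \sum_{T \subseteq V} (p/L)^{|T|} = L^s (1+p/L)^N \le L^s e^{pN/L}.
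\end{equation}

\section{Proof of the main theorem}
\label{sec:proof}

Assume the hypotheses of Theorem~\ref{thm:main} and write $\Delta \coloneqq \Delta(\cH)$.
The case $N < 16Kr$ is degenerate.
Indeed, $\Delta > 1$ forces $r \ge 2$, and linearity gives $\Delta \le N/(r-1) \le 32K$.
Thus $pN \le (N/r) \log \Delta \le 16K \log(32K) \le 1/\alpha$, and we may take $R = V$, as the empty set is not an $\eps$-net for $\cH$.

From now on, suppose that $N \ge 16Kr$ and let $m \coloneqq \lfloor N/(16Kr) \rfloor$.
Since $m \ge 1$ and $\Delta \le Kr|\cH|/N$,
\begin{equation}
  \label{eq:m}
  \frac{N}{32Kr} \le m \le \frac{|\cH|}{16\Delta}.
\end{equation}
Let $\bA_1, \dotsc, \bA_m$ be uniformly random edges of $\cH$, independent of one another and of $V_p$, and define
\[
  \bU \coloneqq \bA_1 \cup \dotsb \cup \bA_m
  \qquad \text{and} \qquad
  \bR \coloneqq V_p \setminus \bU.
\]
For $T \subseteq V$, let $\mu(T)$ be the proportion of edges of $\cH$ that are disjoint from $T$.
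We shall estimate $\Ex[\mu(\bS)]$, where $\bS$ is a smallest $\eps$-net for $\cH(\bR)$.
The upper bound comes from our first lemma, by which any given edge is likely to be one that the net has to meet.

\begin{lemma}
  \label{lemma:upper}
  Every $A \in \cH$ satisfies $\Pr\bigl(|A \cap \bR| \le \eps|\bR|\bigr) \le e^{-pr/8}$.
\end{lemma}

The lower bound comes from our second lemma, which applies to any way of choosing a small subset of $\bR$.

\begin{lemma}
  \label{lemma:lower}
  If a random set $\bS$ always satisfies $\bS \subseteq \bR$ and $|\bS| \le s$, then $\Ex[\mu(\bS)]^{-m} \le L^s e^{pN/L}$.
\end{lemma}

Before proving the lemmas, we deduce Theorem~\ref{thm:main} from them.
For each nonempty $R \subseteq V$, fix a smallest $\eps$-net $S(R) \subseteq R$ for $\cH(R)$; one exists, since $R$ itself is a net.
Let $s$ be the largest cardinality of these nets, so that our task is to show that $s \ge \alpha p N$.
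Put $S(\emptyset) \coloneqq \emptyset$ and $\bS \coloneqq S(\bR)$.
Every edge $A$ disjoint from $\bS$ satisfies $|A \cap \bR| \le \eps|\bR|$, also when $\bR$ is empty.
Averaging Lemma~\ref{lemma:upper} over $A \in \cH$ therefore gives $\Ex[\mu(\bS)] \le e^{-pr/8}$.
Together with~\eqref{eq:m} and Lemma~\ref{lemma:lower}, this yields
\[
  e^{2pN/L} \le e^{prm/8} \le \Ex[\mu(\bS)]^{-m} \le L^s e^{pN/L}.
\]
Hence $s \ge pN/(L \log L) = \alpha p N$, which proves the theorem.

\begin{proof}[Proof of Lemma~\ref{lemma:upper}]
  We use the usual exponential-moment method.
  By Markov's inequality, it is enough to show that $Z \coloneqq 2^{\eps|\bR| - |A \cap \bR|}$ has expectation at most $e^{-pr/8}$.
  Given $\bU$, the vertices outside $\bU$ belong to $\bR$ independently, each with probability $p$.
  As $2^\eps \le 1 + \eps$ and $\eps N = r/4$,
  \begin{align*}
    \Ex[Z \mid \bU]
    &= \bigl(1 - p + p2^{\eps}\bigr)^{|V \setminus (A \cup \bU)|} \cdot \bigl(1 - p + p2^{\eps-1}\bigr)^{|A \setminus \bU|} \\
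    &\le \exp\bigl(p\eps N - p|A \setminus \bU|/2\bigr)
    = e^{-pr/4} \cdot e^{p|A \cap \bU|/2}.
  \end{align*}
  Since $|A \cap \bU| \le \sum_i |A \cap \bA_i|$ and the $\bA_i$ are independent, we get $\Ex[Z] \le e^{-pr/4} \cdot \Ex\bigl[e^{p|A \cap \bA_1|/2}\bigr]^m$.
  At most $r\Delta$ edges other than $A$ meet $A$, and by linearity each of them does so in a single vertex.
  Moreover, $e^{p/2} - 1 \le p$ and $e^{pr/2} - 1 \le (pr/2) e^{pr/2} \le pr\Delta$.
  Thus, by~\eqref{eq:m},
  \[
    \Ex\bigl[e^{p|A \cap \bA_1|/2}\bigr]
    \le 1 + \frac{r\Delta(e^{p/2}-1) + (e^{pr/2}-1)}{|\cH|}
    \le 1 + \frac{2pr\Delta}{|\cH|}
    \le e^{pr/(8m)},
  \]
  and so $\Ex[Z] \le e^{-pr/4} \cdot e^{pr/8} = e^{-pr/8}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:lower}]
  A fixed set $T$ lies in $\bR$ precisely when it lies in $V_p$ and misses each of $\bA_1, \dotsc, \bA_m$.
  Hence
  \[
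    \Pr(\bS = T) \le \Pr(T \subseteq \bR) = p^{|T|} \mu(T)^m.
  \]
  Note that $\mu(\bS) > 0$, because $\bS$ misses $\bA_1$.
  By Jensen's inequality and~\eqref{eq:small-sets},
  \[
    \Ex[\mu(\bS)]^{-m} \le \Ex\bigl[\mu(\bS)^{-m}\bigr] = \sum_T \frac{\Pr(\bS = T)}{\mu(T)^m} \le \sum_T p^{|T|} \le L^s e^{pN/L},
  \]
  where $T$ ranges over the possible values of $\bS$.
\end{proof}

\section{Lower bound for lines in the plane}
\label{sec:lines}

As in~\cite{HosSam2026}, we need an almost-regular family of lines in a grid, each with logarithmically many grid points.
A convenient one is given by Elekes's point--line configuration~\cite{Ele2002}, which was also used recently, with other parameters, to obtain lower bounds for weak $\eps$-nets~\cite{BhoBroZhe2026}.
Write $[k] \coloneqq \{1, \dotsc, k\}$.
For an integer $r \ge 2$, let
\[
  n \coloneqq 4^r,
  \qquad
  V \coloneqq [r] \times [2rn],
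  \qquad \text{and} \qquad
  N \coloneqq |V| = 2r^2n,
\]
and let $\cH$ consist of the intersections of $V$ with the lines $y = ax + b$, where $a \in [n]$ and $b \in [rn]$.

\begin{lemma}
  \label{lemma:grid}
  We have $\Delta(\cH) \ge e^r$, and $\cH$ is linear, $r$-uniform, and $2$-almost-regular.
\end{lemma}
\begin{proof}
  Each of the $rn^2$ lines contains exactly one point of $V$ for every $x \in [r]$, and two lines share at most one point.
  Thus $\cH$ is $r$-uniform and linear, and $d(\cH) = r \cdot rn^2/N = n/2 \ge e^r$.
  A line is determined by its slope and one of its points, so $\Delta(\cH) \le n = 2d(\cH)$.
\end{proof}

To prove Theorem~\ref{thm:lines}, apply Theorem~\ref{thm:main} to $\cH$ with $K = 2$ and $p = 1$.
Here $\eps = r/(4N) = 1/(8r4^r)$, which tends to zero as $r \to \infty$.
We obtain a nonempty $P \subseteq V$ such that all $\eps$-nets for $\cH(P)$ have at least $\alpha N$ points.
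The same is true of $\cL(P)$, which contains $\cH(P)$.
Finally, $1/\eps \le 16^r \le e^{3r}$, so
\[
  \frac{1}{\eps} \log \frac{1}{\eps} \le \frac{4N}{r} \cdot 3r = 12N,
\]
and Theorem~\ref{thm:lines} holds with $c = \alpha/12$.

\end{document}
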